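\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\pa{\partial}
\def\U{{\cal U}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sub}[2]{\vskip 4mm\noindent #1 {\it #2}\par\nopagebreak}
\newcommand{\stat}[2]{\vskip 2mm{\bf #1.} {\it #2}\vskip 2mm}

\begin{document}
\title{On inverse scattering at one fixed energy for the multidimensional Newton equation in a short range electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the Newton equation
$$\ddot x=-\nabla V(x)+B(x)\dot x,\qquad x\in\R^n,\eqno(*)$$
with short range coefficients $V\in C^2$, $B\in C^1$. For $n\ge3$ we prove that the velocity valued component of the scattering map at a single energy $E$ determines $(V,B)$, provided that the spheres centred at the origin are strictly convex for the motion at that energy. This is the case for every $E$ above an explicit threshold. No compact support, symmetry or further smoothness is assumed. For $n\ge3$ this proves a conjecture of R.~Novikov (1999) and its magnetic version. We also obtain a support theorem valid at every positive energy, and we show that for radial potentials the convexity condition is necessary, up to the case of equality. The fixed energy problem for $n=2$ remains open.

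\section{Introduction}

\sub{1.1}{The Newton equation}

A particle of unit mass and charge in a static electromagnetic field obeys
\begin{equation}
\ddot x=-\nabla V(x)+B(x)\dot x,\qquad x(t)\in\R^n.\label{newton}
\end{equation}
By a {\it field} we mean a function $V\in C^2(\R^n,\R)$ together with a real antisymmetric matrix $B$ of class $C^1$, such that
\begin{gather}
\pa_lB_{i,k}+\pa_kB_{l,i}+\pa_iB_{k,l}=0,\label{closed}\\
|\pa^jV(x)|\le\beta_{|j|}(1+|x|)^{-\alpha-|j|},\qquad
|\pa^{j'}B_{i,k}(x)|\le\beta_{|j'|+1}(1+|x|)^{-\alpha-1-|j'|}\label{short}
\end{gather}
for $|j|\le2$, $|j'|\le1$ and some $\alpha>1$. These are exactly the hypotheses of [Jo1]. The energy $E=\frac12|\dot x|^2+V(x)$ is conserved.

\sub{1.2}{Scattering data}

Given $v_-\ne0$ and $x_-$, exactly one solution of \eqref{newton} satisfies $x(t)-tv_--x_-\to0$ and $\dot x(t)\to v_-$ as $t\to-\infty$ (see [S], [LT]). We call it a {\it scattering solution} if the same holds as $t\to+\infty$ with some $v_+\neq 0$ and $x_+$. We then write $v_+=a(v_-,x_-)$ and $x_+=b(v_-,x_-)$. The oriented lines $x_\pm+\R v_\pm$ are the {\it asymptotes} of the solution. They do not record the time delay.

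\sub{1.3}{The convexity condition}

We say that a field is {\it convex at $x$} for the energy $E$ if
\begin{equation}
E>V(x),\qquad 2(E-V(x))-x\cdot\nabla V(x)>\sqrt{2(E-V(x))}\;|B(x)x|.\label{H}
\end{equation}
The second inequality says that $\frac{d^2}{dt^2}|x(t)|^2>0$ for each solution of energy $E$ which passes through $x$ with $x\cdot\dot x=0$. For $B\equiv0$ this is the classical virial, or Herglotz, condition.

\sub{1.4}{Main results}

Let $(V_1,B_1)$ and $(V_2,B_2)$ be two fields, possibly with different constants in \eqref{short}. Let $a_1,a_2$ be the velocity valued components of their scattering maps.

\stat{Theorem 1.1}{Let $n\ge3$ and $E>0$, and let $(V_1,B_1)$ satisfy \eqref{H} at every point. Suppose that $a_1(v_-,x_-)$ and $a_2(v_-,x_-)$ are defined and equal whenever $|v_-|^2=2E$ and $v_-\cdot x_-=0$. Then $(V_1,B_1)=(V_2,B_2)$.}

\stat{Corollary 1.1}{Let $n\ge3$. A field satisfying \eqref{short} is determined, among all fields, by the function $a$ at any one energy
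$$E\ge\beta_0+\tfrac12(n\beta_1+1)^2 .$$}

The threshold involves neither $\beta_2$, nor $\alpha$, nor the size of the competing field. We deduce Theorem 1.1 from the following support theorem.

\stat{Theorem 1.2}{Let $n\ge3$, $E>0$ and $r_0\ge0$, and let $(V_1,B_1)$ satisfy \eqref{H} for $|x|>r_0$. Suppose that each scattering solution of energy $E$ for $(V_1,B_1)$ which stays in $\{|x|>r_0\}$ has the same two asymptotes as some scattering solution of energy $E$ for $(V_2,B_2)$. Then $(V_1,B_1)=(V_2,B_2)$ on $\{|x|>r_0\}$.}

For any $E>0$, condition \eqref{H} holds outside some ball. So at {\it every} positive energy, scattering at large impact parameters determines the field near infinity. The range of energies in Theorem 1.1 is sharp in the following sense.

\stat{Proposition 1.1}{Let $(V,0)$ be a field with $V$ radial, and let $E>\max(0,\sup V)$. If $2(E-V)-x\cdot\nabla V<0$ at some point, then there is a radial field $(\tilde V,0)$, $\tilde V\ne V$, with the same function $a$ at energy $E$.}

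We do not settle the case $n=2$, and we obtain no reconstruction formula. Remark 3.1 lists the places where $n\ge3$ is used.

\sub{1.5}{Historical remarks}

Novikov [No] (for $B\equiv0$) and Jollivet [Jo1] recovered the field, for $n\ge2$, from the asymptotics of $a$ as $E\to+\infty$. This requires an unbounded set of energies. Whether one sufficiently large energy is enough under \eqref{short} is Conjecture B of [No] when $B\equiv0$. The question is restated for general $B$, as an open problem, in [Jo3]. Corollary 1.1 answers it for $n\ge3$.

Uniqueness at one large energy was known for compactly supported fields ([No], [Jo2], which use boundary value results such as [GN], [DPSU]). It was also known when $B=0$ and $V$ is radial outside a given ball [Jo3]. For smooth coefficients on compact manifolds of dimension at least three, rigidity under a convex foliation condition is due to Stefanov, Uhlmann and Vasy [SUV], and to Zhou [Zho] in the magnetic case. Nicoleau [Ni] recently applied [SUV] to potentials in $C_c^\infty(\R^n)$ which satisfy \eqref{H}. On noncompact spaces, Vasy and Zachos [VZ] proved injectivity of the linear geodesic X-ray transform near a smooth asymptotically conic end, for functions with decay of exponential type. In our setting the problem is nonlinear, the unknown decays only slowly, and the flow is only $C^1$.

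Several of our tools are borrowed. Lemma 2.2 is in the spirit of the pseudolinearization of Stefanov and Uhlmann [SU]. The weights and the parabolic scaling of Section 3.4 come from Uhlmann and Vasy [UV] and Vasy [Va]. In place of their pseudodifferential calculus we use the commutator method for velocity averaging of Jabin, Lin and Tadmor [JLT] (see also [AL], [Zhu]), combined with the commutator theorem of Coifman and Meyer [CM]. The rearrangement behind Proposition 1.1 is classical in seismology [GM].

\sub{1.6}{Structure of the paper}

Section 2 states a comparison inequality for trajectories and three lemmas on transport equations. Section 3 derives the results above from them. Lemmas 2.1 and 2.2 are proved in Section 4, and Lemmas 2.3, 2.4 and 2.5 in Section 5.

\section{Comparison and transport estimates}

We write $\jb z=(1+|z|^2)^{1/2}$ and $x=(\bar x,x_n)$, and $e_n$ is the last basis vector. The $L^2$ norm is $\|\cdot\|$. For an open set $\Omega\subset\R^n$ we put
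$$\|u\|_\Omega=\sup\{|\jb{u,\phi}|:\ \phi\in C_c^\infty(\Omega),\ \|\phi\|_{H^{1/2}}\le1\}.$$

\sub{2.1}{Comparison of trajectories}

A change of the time unit replaces $(V,B,E)$ by $(V/2E,B/\sqrt{2E},1/2)$, so we take $E=1/2$. Put $N=\sqrt{1-2V}$. A {\it trajectory} is a solution of energy $1/2$, parametrized by arc length $s$. With $\theta=x'=dx/ds$ we have $(N\theta)'=\nabla N+B\theta$, that is,
\begin{equation}
x''=F(x,x'),\qquad F(x,v)=N^{-1}\big(|v|^2\nabla N-(v\cdot\nabla N)v+|v|Bv\big).\label{spray}
\end{equation}
The other nonconstant solutions of \eqref{spray} are the same curves, run at other constant speeds. The second inequality in \eqref{H} means that $1+x\cdot F(x,\theta)>0$ for all unit vectors $\theta\perp x$.

Theorem 1.2 will be proved by contradiction. {\it Assume its hypotheses, and assume that its conclusion fails.} Take the same $\alpha$ for both fields. Let $r_*\in(r_0,+\infty]$ be the supremum of $|x|$ over the points where they differ. By continuity if $r_*<\infty$, and by \eqref{short} if $r_*=\infty$, there is $r_1\in(r_0,r_*)$ such that both fields satisfy \eqref{H} for $|x|\ge r_1$. On this set define
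$$u=(u^1,u^2)=(\nabla N_2-\nabla N_1,\ B_2-B_1),\qquad \sigma(v)u=|v|u^1+u^2v .$$
Then $u\in C^1$, $|u|+|x||\nabla u|\le C|x|^{-\alpha-1}$, and $u\not\equiv0$ on $\{|x|>r\}$ for each $r\in[r_1,r_*)$. The positive constants $c,C$ may depend on the two fields and on $r_1$.

\stat{Lemma 2.1}{For each of the two fields the following statements hold.

(i) There is $q_0>0$ such that $q=x\cdot\theta/|x|$ satisfies $|x|q'\ge c$ whenever $|x|\ge r_1$ and $|q|\le q_0$.

(ii) A trajectory with $q(0)=0$ and $\rho=|x(0)|\ge r_1$ (we say: of pericentre $\rho$) is a scattering solution. Along it $x\wedge\theta$ varies by $O(\rho^{1-\alpha})$, and
\begin{equation}
|x(s)|\ge\rho+c\min(s^2/\rho,|s|),\qquad |x(s)-x(0)|\ge c|s|.\label{escape}
\end{equation}

(iii) Let the incoming asymptote be $x_-+\R\theta_-$, where $x_-\perp\theta_-$ and $p=|x_-|$ is large. Then the pericentre is $p+O(p^{1-\alpha})$ and, for a suitable origin of $s$,
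$$|\theta(s)-\theta_-|\le Cp^{-\alpha},\qquad |x(s)-x_--s\theta_-|\le Cp^{-\alpha}(p+|s|).$$}

For a trajectory of the first field with its pericentre at $s=0$, put
\begin{equation}
J=\int_\R\sigma(\theta)u(x)\,ds,\qquad G(s)=-\int_s^{\pm\infty}\sigma(\theta)u(x)\,ds'\quad\text{for }\pm s>0.\label{JG}
\end{equation}

\stat{Lemma 2.2}{There is $r_2\in(r_1,r_*)$ such that, for every trajectory of the first field of pericentre $\rho\ge r_2$,
\begin{equation}
|J|\le C\rho^{-\alpha}\int_\R\min\Big(1,\frac{|s|}\rho\Big)|G(s)|\,\frac{ds}\rho.\label{comp}
\end{equation}}

This inequality is the only way in which the scattering data enter the proof of Theorem 1.2.

\sub{2.2}{Transport estimates}

In the next three lemmas $u$ and $F$ are general.

\stat{Lemma 2.3}{Let $X=v\cdot\nabla_x+F\cdot\nabla_v$, where $F\in C^1(\R^{2n},\R^n)$ and $|\nabla F|\le\Lambda$. Let $0<\kappa\le1$, let $u\in C_c(\R^n)$ be vector valued, and let $\phi\in C_c^\infty(\R^{2n})$ be matrix valued. Assume that $|\pa_x^i\pa_v^j\phi|\le\kappa^{-|i|-|j|}$ for $|i|\le1$, $|j|\le2$, and that for each $x$ the set $\{v:(x,v)\in{\rm supp}\,\phi\}$ has measure at most $\mu$. Then $\phi u=Xw+k$, where $w$ and $k$ are continuous, vanish for ${\rm dist}(x,{\rm supp}\,u)\ge1/4$, and satisfy
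$$\|w\|+\|\jb v^{-1}k\|\le C(n,\Lambda)\,(\mu/\kappa)^{1/2}\|u\|_{H^{-1/2}}.$$}

Two model problems will arise as limits:
\begin{itemize}
\item[(I)] $\Omega=\{|x|>1/4\}$, $\U=\{|x\wedge v|>|v|/4\}$, $F_\infty=0$ and $\sigma_\infty=\sigma$.
\item[(II)] $\Omega=\R^n$, $\U=\{\bar v\ne0\}$, $F_\infty=c_*(\bar v)e_n$ and $\sigma_\infty(v)u=|\bar v|u^1+u^2v$. Here $c_*$ is smooth for $\bar v\neq0$, and $c_*(\bar v)+|\bar v|^2>0$.
\end{itemize}
In both cases $u^1$ is a vector and $u^2$ is an antisymmetric matrix. The flow $\varphi_t$ of $X_\infty=v\cdot\nabla_x+F_\infty\cdot\nabla_v$ preserves $\U\subset\R^{2n}$. For a compact set $K\subset\U$ and $T\le\infty$, let $K_T=\bigcup_{|t|<T}\varphi_t(K)$.

\stat{Lemma 2.4}{Let $n\ge3$, and consider (I) or (II). On each compact subset of $\U$, assume that $F_j\to F_\infty$ in $C^1$, that $\sigma_j(v)\to\sigma_\infty(v)$ in $C^\infty$, and that for large $j$
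$$X_jg_j=\sigma_j(v)u_j(x),\qquad X_j=v\cdot\nabla_x+F_j\cdot\nabla_v,$$
with $g_j,u_j$ continuous. Assume also that
\begin{equation}
\sup_{T<\infty}\ \limsup_{j\to\infty}\|g_j\|_{L^2(K_T)}<\infty\quad\text{for each compact }K\subset\U.\label{hyp}
\end{equation}
If $u_j\to0$ weakly in $H^{-1/2}_{\rm loc}(\Omega)$, then $u_j\to0$ strongly in $H^{-1/2}_{\rm loc}(\Omega)$.}

Fix $\beta=8/5$ and ${\cal A}=\{1/2<|x|<2\}$. Let $D(x,r)$ be the open ball of centre $x$ and radius $r$.

\stat{Lemma 2.5}{Let $n\ge3$. Let $X_\infty g=\sigma_\infty u$ in $\U$ in the sense of distributions, with $g\in L^2(K_\infty)$ for each compact $K\subset\U$. In case (I) assume that $\|Ru(R\,\cdot)\|_{\cal A}\le R^{-\beta}$ for $R\ge1/4$. In case (II) assume that, for some $m$,
$$\|u\|_{D(x,c/\jb x)}\le C\jb x^me^{-x_n-|\bar x|^2/2},\qquad x\in\R^n .$$
Then $u=0$ in $\Omega$.}

We will also use an algebraic fact, for $\sigma$ and for $\sigma_\infty$:
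\begin{equation}
\text{if }\sigma(\pm v)u=0\text{ for all $v$ in a nonempty open subset of a hyperplane, then }u=0.\label{alg}
\end{equation}
For $\sigma_\infty$ in (II) we require $\bar v\ne0$ on that subset. Indeed, the even part gives $u^1=0$. The odd part shows that $u^2$ has rank at most one, so $u^2=0$ by antisymmetry.

\section{Inverse scattering at fixed energy}

\sub{3.1}{A step common to both rescalings}

In Sections 3.3 and 3.4 we rescale $u$ and equation \eqref{spray} for the first field. This produces $X_j,\sigma_j,u_j$ as in Lemma 2.4. Let $\varphi^j_t$ be the flow of $X_j$, let $K\subset\U$ be compact, and let ${\cal T}_j=\bigcup_t\varphi_t^j(K)$. All constants may depend on $K$, and $j$ is large. Let $J_j(z)$ and $G_j(z,t)$ be the integrals \eqref{JG} of $\sigma_ju_j$ along $t\mapsto\varphi^j_tz$. Set
$$g_j(z)=\int_{-\infty}^0(\sigma_ju_j)(\varphi_t^jz)\,dt .$$
Then $X_jg_j=\sigma_ju_j$. Along a trajectory, $g_j=G_j$ before the pericentre and $g_j=G_j+J_j$ after it.

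In both applications, a trajectory starting in $K$ reaches its pericentre at a time $O(1)$, and its rescaled position satisfies $\jb t\le C\jb{x(t)}$. In particular it spends a bounded time in $K$. The Jacobian of $\varphi_t^j$ on $K$ lies between two positive constants, because the integral of $|{\rm div}_vF|$ along a trajectory is bounded, by \eqref{escape}, and is unchanged by linear rescalings. Hence $\int_K\int_\R f(\varphi^j_tz)\,dt\,dz\le C\int_{{\cal T}_j}f$ for $f\ge0$.

Suppose that on ${\cal T}_j$, for some $\ell>1/2$,
\begin{equation}
\sigma_ju_j=X_jw_j+k_j,\qquad \|\jb x^\ell w_j\|_{L^2({\cal T}_j)}+\|\jb x^{\ell+1}k_j\|_{L^2({\cal T}_j)}\le C.\label{dec}
\end{equation}
On almost every trajectory we then have $G_j=w_j-\int_t^{\pm\infty}k_j$. Hardy's inequality gives
\begin{equation}
\int_K\int_\R\jb t^{2\ell}|G_j(z,t)|^2\,dt\,dz\le C.\label{tail}
\end{equation}

{\it If \eqref{tail} holds and $J_j\to0$ in $L^2(K)$, for every $K$, then \eqref{hyp} holds.} To see this, let $K'\subset\U$ be a compact neighbourhood of $K$, and fix $T$. For large $j$ and $z\in K_T$, the set of $|t|\le T+1$ with $\varphi^j_{-t}z\in K'$ has measure at least $c(K,K')$. Therefore
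$$\|g_j\|^2_{L^2(K_T)}\le C\int_{K'}\int_{|t|\le T+1}\big(|G_j|^2+|J_j|^2\big)\,dt\,dz\le C+o(1),$$
with $C$ independent of $T$.

Finally, let \eqref{hyp} hold and let $u_j$ be bounded in $H^{-1/2}_{\rm loc}$. Along a subsequence, $u_j$ and $g_j$ have weak limits $u_\infty$ and $g$, with $X_\infty g=\sigma_\infty u_\infty$ and $g\in L^2(K_\infty)$. If $u_\infty$ obeys the bound in Lemma 2.5, then $u_\infty=0$ in $\Omega$. By Lemma 2.4 the subsequence $u_j$ then tends to $0$ strongly in $H^{-1/2}_{\rm loc}(\Omega)$.

\sub{3.2}{A first decay estimate}

In Sections 3.2 and 3.3 we suppose that $r_*=\infty$. We modify $u$ in a ball so that $u\in C^1(\R^n)$, and put $\nu(R)=\|Ru(R\,\cdot)\|_{\cal A}$. We claim that
\begin{equation}
\nu(R)\le CR^{-\beta},\qquad R\ge1.\label{first}
\end{equation}

Since $|G(s)|\le C(\rho+|s|)^{-\alpha}$, inequality \eqref{comp} gives $|J|\le C\rho^{-2\alpha}$. By Lemma 2.1(iii), replacing the trajectory by its incoming asymptote changes $J$ by $O(\rho^{-2\alpha})$. So the integral of $\sigma(\theta)u$ over any line at distance $p$ from the origin is $O(\jb p^{-2\alpha})$. Define
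$${\cal N}u(x)=\int_{\S^{n-1}}\sigma(\theta)^*\int_\R\sigma(\theta)u(x+s\theta)\,ds\,d\theta .$$
As $9/5<\min(2\alpha,n-1)$, we obtain $|{\cal N}u(x)|\le C\int|x\wedge\theta|^{-9/5}d\theta=C|x|^{-9/5}$.

The operator ${\cal N}$ is a convolution with a symmetric kernel of size $O(|x|^{1-n})$. Its symbol is $2\pi|\xi|^{-1}\int_{\S^{n-1}\cap\xi^\perp}\sigma^*\sigma\,d\theta$, which is smooth for $\xi\ne0$ and positive definite by \eqref{alg}. Thus ${\cal N}^{-1}$ is a homogeneous multiplier of order one, with kernel $O(|x|^{-n-1})$ off the origin.

Let $\phi\in C_c^\infty(\{1/4<|x|<4\})$ with $\|\phi\|_{H^1}\le1$, and let $\psi={\cal N}^{-1}\phi$. Then $\|\psi\|\le C$, and $|\psi(x)|\le C\jb x^{-n-1}$ for $|x|\le1/8$ and for $|x|\ge8$. By Fubini's theorem,
$$|\jb{Ru(R\,\cdot),\phi}|=|\jb{({\cal N}u)(R\,\cdot),\psi}|\le CR^{-9/5}.$$
So a cutoff of $Ru(R\,\cdot)$ near $\overline{\cal A}$ is $O(R^{-9/5})$ in $H^{-1}$. It is $O(R^{-1})$ in $H^1$ by \eqref{short}. Interpolation gives \eqref{first}, since $\frac34\cdot\frac95+\frac14=\frac85$.

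\sub{3.3}{Rapid decay}

Put $m(R)=\sup_{R'\ge R/4}(R'/R)^\beta\nu(R')$, which is finite by \eqref{first}. We claim that for each $\eta>0$,
\begin{equation}
\nu(R)\le\eta\,m(R)\quad\text{for all large }R.\label{small}
\end{equation}
Suppose that this fails along a sequence $R_j\to\infty$. Put $u_j=R_ju(R_j\,\cdot)/m(R_j)$, $\sigma_j=\sigma$ and $F_j(x,v)=R_jF(R_jx,v)$. Then
\begin{equation}
\|u_j\|_{\cal A}\ge\eta,\qquad \|Ru_j(R\,\cdot)\|_{\cal A}\le R^{-\beta}\quad(R\ge1/4),\label{norm1}
\end{equation}
and $F_j\to0$ in $C^1_{\rm loc}(\U)$ for the model (I). By Lemma 2.1, on ${\cal T}_j$ we have $|x|>1/4$, $|x|\asymp\jb t$, $|v|\asymp1$ and $|x\wedge v|\le C$.

Take a dyadic partition of unity $\sum\chi(x/R)=1$ with $\chi\in C_c^\infty({\cal A})$. Only $R\ge1/4$ matters. In the variable $y=x/R$, the part of ${\cal T}_j$ over ${\cal A}$ lies in $\{|y\wedge v|\le C\kappa,\ |v|\asymp1\}$, where $\kappa=\min(1,1/R)$. Apply Lemma 2.3 to $\chi(y)Ru_j(Ry)$, taking for $\phi$ the product of $\sigma(v)$ with a smooth cutoff to this set. Then $\mu\le C\kappa^{n-1}$. The force $RF_j(Ry,v)$, cut off outside a neighbourhood of $\{1/4\le|y|\le9/4,\ |v|\asymp1\}$, has a uniformly bounded gradient.

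Returning to the variable $x$, we get $\chi(x/R)\sigma u_j=X_jw_R+k_R$ on ${\cal T}_j$. The functions $w_R,k_R$ are supported in $|x|\asymp R$, and
$$\|w_R\|_{L^2({\cal T}_j)}+R\|k_R\|_{L^2({\cal T}_j)}\le CR^{n/2}\kappa^{(n-2)/2}R^{-\beta}\le CR^{1-\beta}.$$
Summing over $R$ gives \eqref{dec} with $\ell=11/20$, since $\ell+1<\beta$. By \eqref{comp} we have $|J_j|\le CR_j^{-\alpha}\int|G_j|\,dt$. This tends to $0$ in $L^2(K)$, by \eqref{tail} and $\ell>1/2$. By Section 3.1, a subsequence of $u_j$ tends to $0$ strongly near $\overline{\cal A}$. This contradicts \eqref{norm1} and proves \eqref{small}.

Let $M(R)=\sup_{R'\ge R}R'^\beta\nu(R')$. By \eqref{small}, for each $\eta>0$ we have $M(R)\le\eta M(R/4)$ for large $R$. Consequently
\begin{equation}
\nu(R)=O(R^{-k})\quad\text{for every }k.\label{rapid}
\end{equation}

\sub{3.4}{Proof of Theorem 1.2}

Now $r_*$ may be finite or infinite. For small $h>0$ put
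$$A={\rm diag}(\sqrt h,\dots,\sqrt h,h),\qquad x(y)=e_n+Ay.$$
For $R\ge r_2$ and $O\in SO(n)$ define
$$u_{R,O,h}(y)=R\big(h^{-1}AO^{\rm T}u^1,\ h^{-3/2}AO^{\rm T}u^2OA\big)\big(ROx(y)\big),$$
$$M_h=\sup_{R\ge r_2,\ O}R^{1/h}\|u_{R,O,h}\|_{D(0,1)} .$$
The number $M_h$ is finite. This follows from \eqref{rapid} if $r_*=\infty$, and from the boundedness of ${\rm supp}\,u$ otherwise.

Choose $x^0$ with $|x^0|>r_2$ and $u(x^0)\ne0$. The continuity of $u$ gives $M_h\ge c|x^0|^{1/h}$ for small $h$. On the other hand $\|u_{R,O,h}\|_{D(0,1)}\le Ch^{-1/2}$. Take $h=h_j\to0$, and take $(R_j,O_j)$ at which at least half of the supremum is attained. Then $\liminf R_j\ge|x^0|>r_2$. Put
$$u_j=R_j^{1/h}M_h^{-1}u_{R_j,O_j,h},\qquad\text{so that}\qquad\|u_j\|_{D(0,1)}\ge1/2 .$$
We rotate and dilate space so that $R_jO_je_n$ becomes $e_n$. This leaves $|J|$ and $|G|$ unchanged. The transformed force, still written $F$, is uniformly bounded in $C^1$ for $|x|\ge1-\delta$ and $|v|\asymp1$, where $\delta>0$ is small and fixed.

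\vskip 2mm
{\it Bounds for $u_j$.} Let $|x(y)|\ge\max(1/2,r_2/R_j)$. Write $x(y)=R'Oe_n$, with a rotation $O$ such that $|O-I|\le C\sqrt h|y|$. The matrices $A^{-1}O^{\pm1}A$ and their transposes have norm at most $C\jb y$, and $1/2\le R'\le C\jb y$. The chart centred at $x(y)$ is related to the present one by an affine map with linear part $R'A^{-1}OA$. The components of the rescaled unknown transform by $R'^{-1}$ and $AOA^{-1}$. So the definition of $M_h$ gives, for some $m=m(n)$,
\begin{equation}
\|u_j\|_{D(y,c/\jb y)}\le C\jb y^m|x(y)|^{-1/h}.\label{box}
\end{equation}
Since $|x(y)|^{-1/h}\to e^{-y_n-|\bar y|^2/2}$, the sequence $u_j$ is bounded in $H^{-1/2}_{\rm loc}(\R^n)$. Its weak limits obey the bound in case (II) of Lemma 2.5.

\vskip 2mm
{\it The rescaled flow.} Divide the parameter in \eqref{spray} by $\sqrt h$, call the result $t$, and let $v=dy/dt$. The original velocity is $v_h=(\bar v,\sqrt hv_n)$, and
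$$F_j(y,v)=\big(\sqrt h\,\bar F(x(y),v_h),\ F_n(x(y),v_h)\big),\qquad \sigma_j(v)u=|v_h|u^1+u^2v .$$
The functions $F_j$ are uniformly bounded in $C^1$ where $|x(y)|\ge1-\delta$ and $|v_h|\asymp1$. Pass to a subsequence along which the transformed coefficients $\nabla N_1/N_1$ and $B_1/N_1$ converge at $e_n$. Then $F_j\to c_*(\bar v)e_n$ in $C^1_{\rm loc}(\{\bar v\ne0\})$, and $c_*+|\bar v|^2>0$ by Lemma 2.1(i). Also $\sigma_j\to\sigma_\infty$. So the limit is the model (II).

A trajectory starting in $K$ has initially $|x|=1+O(h)$ and $q=O(\sqrt h)$. By Lemma 2.1(i) it reaches its pericentre $1+O(h)$ at a time $t=O(1)$. In the original units this pericentre exceeds $r_2$. By \eqref{escape} and the boundedness of $F_j$,
$$|x(y(t))|\ge1-Ch+ch|t|,\qquad \jb t\le C\jb{y(t)},\qquad |v(t)|\le C\jb t,\qquad |y(t)|\le C\jb t^2 .$$
Moreover $(1+ch|t|)^{-1/h}\le(1+c|t|/k)^{-k}$ when $h\le1/k$. Hence, for each $k$ and all large $j$,
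\begin{equation}
|v|\le C\jb y,\qquad |x(y)|^{-1/h}\le C_k\jb y^{-k}\qquad\text{on }{\cal T}_j.\label{weight}
\end{equation}

\vskip 2mm
{\it Conclusion.} Cover the projection of ${\cal T}_j$ to the $y$-space by balls $D(y_i,c/\jb{y_i})$ centred on it, chosen from a maximal family of smaller disjoint balls. At most $CT^{2n}$ centres satisfy $\jb{y_i}\le T$. There are cutoffs $\chi_i$, supported in these balls, whose sum is $1$ on the projection and which satisfy $|\nabla\chi_i|\le C\jb{y_i}$. By \eqref{box} and \eqref{weight}, $\|\chi_iu_j\|_{H^{-1/2}}\le C_k\jb{y_i}^{-k}$ for each $k$, when $j$ is large.

Apply Lemma 2.3 to $\chi_iu_j$ with $\kappa=1$. For $\phi$ take $\sigma_j(v)$ times a cutoff to $\{|y-y_i|\le1,\ |v_h|\asymp1,\ |v_n|\le C\jb{y_i}\}$. Cut off $F_j$ outside a neighbourhood of $\{|y-y_i|\le2,\ |v_h|\asymp1\}$. The constant $\Lambda$ is uniform, and all other losses are fixed powers of $\jb{y_i}$. Summing over $i$ gives \eqref{dec} with $\ell=2$.

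By construction $(J_j,G_j)=\lambda_jh^{-3/2}(AJ,AG)$ for a scalar $\lambda_j>0$. Thus $|J_j|\le\lambda_jh^{-1}|J|$ and $\lambda_j|G|\le h^{1/2}|G_j|$. In the dilated units, \eqref{comp} gives $|J|\le C\int|s||G|\,ds\le Ch\int\jb t|G|\,dt$. Therefore
$$|J_j|\le C\sqrt h\int_\R\jb t\,|G_j|\,dt,$$
which tends to $0$ in $L^2(K)$ by \eqref{tail}. By Section 3.1, a subsequence of $u_j$ tends to $0$ strongly in $H^{-1/2}_{\rm loc}(\R^n)$. This contradicts $\|u_j\|_{D(0,1)}\ge1/2$, and Theorem 1.2 is proved.\hfill$\Box$

\sub{3.5}{Proof of Theorem 1.1 and Corollary 1.1}

Again let $E=1/2$. Identify oriented lines with $T\S^{n-1}=\{(\theta,p):|\theta|=1,\ p\perp\theta\}$. Let $S_i$ map the incoming asymptote to the outgoing one, for the field $(V_i,B_i)$. Both maps are defined on all of $T\S^{n-1}$.

The map $S_1$ is bijective. Indeed, by \eqref{H} the function $|x(t)|$ is eventually monotone in both time directions. It cannot have a finite limit, because the limit set would contain a solution with $|x|$ constant, which \eqref{H} excludes. So every solution of energy $E$ escapes, and scatters, in both directions.

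Along a scattering solution, the $x$- and $\dot x$-derivatives of the force in \eqref{newton} are $O(|t|^{-\alpha-2})$ and $O(|t|^{-\alpha-1})$, locally uniformly in the data. Differentiating the integral equation for the solution therefore shows that $S_i$ is $C^1$. It also shows that a variation $\delta x$ satisfies
$$\delta x=t\,\delta v_\pm+\delta x_\pm+o(1),\qquad \delta\dot x=\delta v_\pm+o(1/|t|)\qquad(t\to\pm\infty).$$
For two variations, the quantity $\delta_1\dot x\cdot\delta_2x-\delta_2\dot x\cdot\delta_1x+\delta_1x\cdot B\,\delta_2x$ is constant in $t$, by \eqref{closed}. Its last term is $O(|t|^{1-\alpha})$. Letting $t\to\pm\infty$, we see that $S_i$ preserves the symplectic form $\delta_1\theta\cdot\delta_2p-\delta_2\theta\cdot\delta_1p$. In particular $S_1$ is a diffeomorphism.

Since $a_1=a_2$, we have $S_2S_1^{-1}(\theta,p)=(\theta,p+w(\theta,p))$ with $w\perp\theta$. Evaluating the symplectic form on a pair with $\delta_2\theta=0$ gives $\pa_pw=0$. For large $|p|$, Lemma 2.1(ii),(iii), which need only \eqref{short} far from the origin, show that both outgoing angular momenta differ from the common incoming one by $O(|p|^{1-\alpha})$. So $w\to0$ as $|p|\to\infty$. Hence $w=0$ and $S_1=S_2$. Theorem 1.2 with $r_0=0$ now gives Theorem 1.1.

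Under the hypothesis of Corollary 1.1, $\omega=\sqrt{2(E-V)}$ satisfies $\omega\ge n\beta_1+1$. Then
$$\omega^2-\omega|Bx|\ge\omega(\omega-n\beta_1)\ge n\beta_1+1>|x\cdot\nabla V|,$$
which is \eqref{H}.\hfill$\Box$

\sub{3.6}{Proof of Proposition 1.1}

Put $\varrho(r)=r\sqrt{2(E-V(r))}$. By hypothesis $\varrho'<0$ somewhere. A solution with angular momentum $p>0$ descends to the largest root $r_p$ of $\varrho=p$. It scatters exactly when $\varrho'(r_p)\ne0$, and then sweeps the polar angle
$$2\int_{r_p}^\infty p\,(\varrho^2-p^2)^{-1/2}\,\frac{dr}r.$$
Choose a regular value $y_0=\varrho(r^+)$ with $\varrho'(r^+)<0$. Let $r^-$ be the last radius before $r^+$ where $\varrho=y_0$, so that $\varrho'(r^-)>0$. Put $m=\min_{r\ge r^+}\varrho<y_0$. On a small interval $I\ni y_0$ lying above $m$, let $r^\pm(y)$ be the corresponding local inverses of $\varrho$.

Replace both functions $\log r^\pm(y)$ by $\log r^\pm(y)+\eta(y)$, where $0\ne\eta\in C_c^\infty(I)$ is small. This defines a new $C^2$ potential $\tilde V$, equal to $V$ outside two shells. Solutions with $p\ge m$ reach neither shell. Those with $0<p<m$ cross both, and their angle is unchanged, because $(\log r^-)'-(\log r^+)'$ is unchanged. Those with $p=0$ move along a straight line.\hfill$\Box$

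\vskip 2mm
{\bf Remark 3.1.} The hypothesis $n\ge3$ is used in Section 3.2 ($9/5<n-1$), in Lemma 2.4 (every frequency is orthogonal to an admissible velocity), and in Lemma 2.5 (every exterior point lies on a plane which misses the ball). In dimension two one expects a real obstacle to estimates of this kind. Nonflat asymptotically Euclidean metrics have conjugate points [GMT], and on a surface conjugate points allow singularities to cancel in the X-ray transform [MSU]. This observation neither proves nor disproves uniqueness for $n=2$.

\section{Proof of Lemmas 2.1, 2.2}

\sub{4.1}{Proof of Lemma 2.1}

We have $|x|'=q$ and $|x|q'=1-q^2+x\cdot F$. So (i) follows from \eqref{H}, compactness and \eqref{short}.

In (ii), for $s>0$, we have $q'\ge c/(\rho+s)$ until $q$ reaches $q_0$, and afterwards $q\ge q_0$. Thus $q\ge c\min(1,s/\rho)$. The case $s<0$ is similar, and the first inequality in \eqref{escape} follows. It implies the second one when $|s|\ge\delta\rho$. For $|s|\le\delta\rho$, with $\delta$ small, the second one follows from $|\theta'|\le C/\rho$. The remaining claims follow by integrating $|F|\le C(\rho+|s|)^{-\alpha-1}$.

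In (iii), as long as $|x(s)|\ge(p+|s|)/4$, the two estimates follow by integrating $|F|\le C(p+|s|)^{-\alpha-1}$ from $-\infty$. For large $p$ they improve this lower bound, so they hold for all $s$. The value of the pericentre follows from the statement on $x\wedge\theta$ in (ii).\hfill$\Box$

\sub{4.2}{Proof of Lemma 2.2}

Let $\gamma_1$ be the given trajectory, and let $\gamma_2$ be the trajectory of the second field with the same asymptotes. Put $\theta_0=\theta_1(0)$ and $d=\rho+|s|$. We look for an interval $I\ni0$, outside which $u(\gamma_1)=0$, and a parameter change $\tau(s)$ on $I$, with the following properties. Write
$$Y=\gamma_2(\tau)-\gamma_1,\qquad\tilde\theta=\theta_2(\tau),\qquad W=N_2(\gamma_2(\tau))\tilde\theta-N_1(\gamma_1)\theta_1 .$$
\begin{itemize}
\item[(a)] $Y\cdot\theta_0=0$, and $\theta_1,\tilde\theta$ are within $1/10$ of $\theta_0$.
\item[(b)] The segment from $\gamma_1$ to $\gamma_1+Y$ lies in $\{|x|\ge\max(r_1,cd)\}$.
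\item[(c)] $Y$ and $W$ tend to $0$ at both ends of $I$.
\end{itemize}

If $r_*=\infty$, take $r_2$ large and $I=\R$. By Lemma 2.1(iii) both curves are graphs over the axis $\R\theta_0$, which defines $\tau$ and gives (a) and (b). The equality of the asymptotes gives (c).

Let $r_*<\infty$. If $\rho\ge r_*$ then $J=0$. Otherwise let $I$ be the interval on which $|\gamma_1|\le r_*$. Its length, and $|q|$ at its ends, are $O(\sqrt{r_*-\rho})$. The fields agree outside the ball of radius $r_*$. So $\gamma_2$ coincides with $\gamma_1$ before entering the ball and after leaving it for the last time. By Lemma 2.1(i),(ii), applied to the second field, $\gamma_2$ leaves the ball after a length $O(\sqrt{r_*-\rho})$ and never returns. For $r_2$ close to $r_*$ we again obtain (a)--(c).

By (a), $\tau'=\theta_1\cdot\theta_0/\tilde\theta\cdot\theta_0$. Since $Y'=\tau'\tilde\theta-\theta_1$, we have
$$|Y'|\le C|\tilde\theta-\theta_1|\le C|W|,\qquad \tau'-1=\frac{Y'\cdot(\tilde\theta+\theta_1)}{1+\tilde\theta\cdot\theta_1}.$$
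Subtract the equations $(N\theta)'=\nabla N+B\theta$ for the two curves, and use (b) and \eqref{short}. With all coefficients evaluated at $\gamma_1(s)$, we find
$$W'=\sigma(\theta_1)u+(\tau'-1)\nabla N_2+B_2Y'+O(d^{-\alpha-2}|Y|).$$
The two middle terms have the form ${\cal B}Y'$, where ${\cal B}(s)$ is a $C^1$ matrix with $|{\cal B}|+d|{\cal B}'|\le Cd^{-\alpha-1}$. Hence
\begin{equation}
(W-{\cal B}Y)'=\sigma(\theta_1)u+O(d^{-\alpha-2}|Y|).\label{key}
\end{equation}

Extend $Y$ and $W$ by zero outside $I$. For $s>0$ let $Y^*(s)=\sup_{s'\ge s}|Y(s')|$. Integrating \eqref{key} from the right end of $I$ gives $|W|\le|G|+Cd^{-\alpha-1}Y^*$. Therefore
$$Y^*(s)\le C\int_s^\infty|G|+C\int_s^\infty d^{-\alpha-1}Y^*,$$
and Gronwall's lemma yields $Y^*(s)\le C\int_s^\infty|G|$. The same argument applies for $s<0$. Integrating \eqref{key} over $I$ and using (c), we conclude that
$$|J|\le C\int_\R d^{-\alpha-2}|Y|\,ds\le C\int_\R|G(s)|\int_0^{|s|}(\rho+s')^{-\alpha-2}ds'\,ds .$$
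This implies \eqref{comp}.\hfill$\Box$

\section{Proof of Lemmas 2.3, 2.4, 2.5}

\sub{5.1}{A commutator inequality}

Let $\hat g(\xi,\zeta)$ be the unitary Fourier transform in $(x,v)$. We use the theorem of Coifman and Meyer [CM] in the following form. If $P$ is a Fourier multiplier with symbol in $S^0_{1,0}$ and $f$ is Lipschitz, then $\|[P,f]\pa_kg\|\le C_P\|\nabla f\|_\infty\|g\|$.

For $\tau\ge1$ put
$$\omega(\xi,\zeta)=\big(1+|\xi|^2+|\zeta|^2/\tau^2\big)^{1/2},\qquad m(\xi,\zeta)=\frac{\xi\cdot\zeta}{\omega\jb\zeta}.$$
For $L\ge1$, let ${\cal M}$ be the multiplier $m(\xi/L,\zeta/L)$. It is self-adjoint and has norm at most $1$. Put
$$S(g)^2=\iint\frac{|\xi/L|^2\,|\hat g|^2}{\omega(\xi/L,\zeta/L)\jb{\zeta/L}^3}\,d\xi\,d\zeta .$$
If $X$ is as in Lemma 2.3 and $g,Xg\in L^2$, then
\begin{equation}
S(g)^2\le C_n(\tau^{-1}+\tau\Lambda)\|g\|^2+2|\jb{{\cal M}g,Xg}|.\label{commut}
\end{equation}

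The dilation $(x,v)\mapsto(Lx,Lv)$ preserves both $v\cdot\nabla_x$ and $\Lambda$, so we may take $L=1$. By Friedrichs' lemma we may take $g\in C_c^\infty$. On the Fourier side $v\cdot\nabla_x$ becomes $-\xi\cdot\nabla_\zeta$. Hence $2\,{\rm Re}\jb{{\cal M}g,v\cdot\nabla_xg}=\iint(\xi\cdot\nabla_\zeta m)|\hat g|^2$, and
$$\xi\cdot\nabla_\zeta m=\frac1\omega\Big(\frac{|\xi|^2}{\jb\zeta}-\frac{(\xi\cdot\zeta)^2}{\jb\zeta^3}\Big)-\frac{(\xi\cdot\zeta)^2}{\tau^2\omega^3\jb\zeta}\ge\frac{|\xi|^2}{\omega\jb\zeta^3}-\frac1\tau .$$
For $Z=F\cdot\nabla_v$ we have $2\,{\rm Re}\jb{{\cal M}g,Zg}=\jb{[{\cal M},Z]g,g}-\jb{({\rm div}_vF){\cal M}g,g}$. Write ${\cal M}=\sum P_iQ_i$, where $P_i$ and $Q_i$ have the symbols $\xi_i/\omega$ and $\zeta_i/\jb\zeta$. The theorem of [CM], in the variable $v$ at fixed $x$, gives $\|[Q_i,Z]\|\le C\Lambda$. In the variables $(x,\tau v)$, the operator $P_i$ has a fixed symbol of class $S^0_{1,0}$, and the coefficients of $Z$ have Lipschitz constant at most $\tau\Lambda$. So $\|[P_i,Z]\|\le C\tau\Lambda$. This proves \eqref{commut}.

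\sub{5.2}{Proof of Lemma 2.3}

Let $f=\phi u$ and $\lambda=1+n\Lambda$. Let $g=\int_0^\infty e^{-\lambda t}f\circ\Phi_{-t}\,dt$, where $\Phi_t$ is the flow of $X$. Then $g$ is continuous, $g\in L^2$, and $Xg+\lambda g=f$. Since $|{\rm div}_vF|\le n\Lambda$, we have $\|g\|^2\le|\jb{f,g}|$. Put
$$\|g\|_\pm=\big\|\jb{\kappa\xi}^{\pm1/2}\jb{\kappa\zeta}^{\mp2}\hat g\big\|,$$
so that $\|g\|^2\le\|g\|_+\|f\|_-$. Use \eqref{commut} with $L=1/\kappa$ and $\tau=1$. As $\omega\le\jb\xi\jb\zeta$, we get $\|g\|_+^2\le S(g)^2+\|g\|^2<\infty$, and then
$$\|g\|_+^2\le C\|g\|^2+2\|g\|_+\|f\|_-\le C\|g\|_+\|f\|_- .$$
Thus $\|g\|\le C\|f\|_-$.

Let $H^s_\kappa$ have the norm $\|\jb{\kappa D_x}^s\cdot\|$, and let $|j|\le2$. By the Cauchy--Schwarz inequality, the map $\psi\mapsto\int((\kappa\pa_v)^j\phi)^*\psi\,dv$ from $L^2_v(H^s_\kappa)$ to $H^s_\kappa$ has norm at most $C\mu^{1/2}$ for $s=0$ and $s=1$. By interpolation the same holds for $s=1/2$. By duality,
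$$\|f\|_-\le C\mu^{1/2}\|u\|_{H^{-1/2}_\kappa}\le C(\mu/\kappa)^{1/2}\|u\|_{H^{-1/2}} .$$
Finally, let $\chi(x)$ equal $1$ on ${\rm supp}\,u$ and vanish at distance $\ge1/4$ from it, with $|\nabla\chi|\le C$. Take $w=\chi g$ and $k=(\lambda\chi-v\cdot\nabla\chi)g$.\hfill$\Box$

\sub{5.3}{Proof of Lemma 2.4}

Let ${\cal F}$ be the Fourier transform in $x$ alone. Put
$$\Theta(f)=\int_{\R^n}\frac{d\xi}{|\xi|}\int_{\xi^\perp}|{\cal F}f(\xi,v)|^2dv,\qquad \|f\|_*=\big\|\jb\xi^{-1/2}\jb\zeta^2\hat f\big\| .$$
Let $\Theta_b(f)$ be the part of $\Theta(f)$ where $|\xi|\ge b$.

\vskip 2mm
{\it Step 1.} Let $Xg=f+k$, where $g,f,k\in L^2$ have compact support and $|\nabla F|\le\Lambda$, with $0<\Lambda\le1$. Put $r=k-F\cdot\nabla_vg$. We show that for $b\ge L\ge1$,
\begin{equation}
\Theta_b(f)\le C_n\Big(\Lambda^{1/2}\|g\|^2+\|g\|\|k\|+L^{-1}\|f\|_*^2+L^3b^{-1}\|\jb\zeta^{-1}\hat r\|^2\Big).\label{flux}
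\end{equation}

Take $\tau=\Lambda^{-1/2}$ in \eqref{commut}. By the Cauchy--Schwarz inequality and the formula for $m$,
$$|\jb{{\cal M}g,f}|\le S(g)\,\big\|\jb{\xi/L}^{-1/2}|\zeta/L|\jb{\zeta/L}^{1/2}\hat f\big\|\le S(g)L^{-1/2}\|f\|_* .$$
Consequently
\begin{equation}
\frac1L\iint_{|\xi|\ge L,\ |\zeta|\le3L}|\xi||\hat g|^2\le CS(g)^2\le C\big(\Lambda^{1/2}\|g\|^2+\|g\|\|k\|+L^{-1}\|f\|_*^2\big).\label{smooth}
\end{equation}
Write $\zeta=\zeta_0+s\xi/|\xi|$ with $\zeta_0\perp\xi$, and regard $\hat f,\hat g,\hat r$ as functions of $(\xi,\zeta_0,s)$. By Plancherel's theorem on $\xi^\perp$,
$$2\pi\int_{\xi^\perp}|{\cal F}f|^2dv=\int_{\xi^\perp}\Big|\int_\R\hat f\,ds\Big|^2d\zeta_0 .$$
The equation reads $-|\xi|\pa_s\hat g=\hat f+\hat r$. For $|\zeta_0|\le L$ and $s_0\in[L,2L]$ it gives
$$\int_\R\hat f\,ds=|\xi|\big(\hat g|_{s=-s_0}-\hat g|_{s=s_0}\big)-\int_{|s|<s_0}\hat r\,ds+\int_{|s|>s_0}\hat f\,ds .$$
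The square of the last integral is at most $CL^{-3}\int\jb\zeta^4|\hat f|^2ds$. The same bound holds for $|\int_\R\hat f\,ds|^2$ when $|\zeta_0|>L$. The square of the integral of $\hat r$ is at most $CL^3\int\jb\zeta^{-2}|\hat r|^2ds$. Now square, average over $s_0$, and integrate against $|\xi|^{-1}d\zeta_0\,d\xi$ over $|\xi|\ge b$. With \eqref{smooth} this gives \eqref{flux}.

\vskip 2mm
{\it Step 2.} Let $\chi_0\in C_c^\infty(\Omega)$. For $x\in\Omega$ and $\xi\ne0$ there is $v\perp\xi$ with $(x,\pm v)\in\U$. Indeed, since $n\ge3$, we can take $v\ne0$ orthogonal also to $x$ in case (I), and also to $e_n$ in case (II). By compactness there is $0\le\psi\in C_c^\infty(\U)$ such that, for all $x\in{\rm supp}\,\chi_0$ and $\xi\ne0$, we have $\psi(x,\pm v)>0$ for some $v\perp\xi$. Let $K={\rm supp}\,\psi$.

Let $\eta\in C_c^\infty(-1,1)$ be even, nonincreasing in $|t|$, and equal to $1$ near $0$. For $T\ge1$ put
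$$\chi_T=\int_\R\eta(t/T)\,\psi\circ\varphi_t\,dt .$$
A model trajectory spends a bounded time in $K$. Hence $\chi_T\in C_c^\infty(\U)$ satisfies
$${\rm supp}\,\chi_T\subset K_T,\qquad \chi_1\le\chi_T\le C,\qquad |X_\infty\chi_T|\le C/T .$$
Fix $T$. We have $X_j(\chi_Tg_j)=f_j+k_j$, where $f_j=\chi_T\sigma_ju_j$ and $k_j=(X_j\chi_T)g_j$. By \eqref{hyp},
$$\limsup\|\chi_Tg_j\|\le C,\qquad\limsup\|k_j\|\le C/T,$$
with $C$ independent of $T$.

Only the values of $F_j$ near ${\rm supp}\,\chi_T$ matter. So we may suppose that $F_j=\tilde c(\bar v)e_n+o(1)$ in $C^1(\R^{2n})$, where $\tilde c\in C_c^\infty$, and $\tilde c=0$ in case (I). Make the change of variables $(\bar x,\bar v)\mapsto(\bar x/\epsilon,\bar v/\epsilon)$, keeping $x_n$ and $v_n$. It preserves $v\cdot\nabla_x$, and for large $j$ the new force has gradient at most $C\epsilon$. It multiplies $\Theta(f)=\iint\delta(\xi\cdot v)|{\cal F}f|^2d\xi\,dv$ and all squared $L^2$ norms by one and the same factor.

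Apply \eqref{flux} in the new variables. The norms $\|f_j\|_*$ are bounded. So are the norms $\|\jb\zeta^{-1}\hat r_j\|$, because $F\cdot\nabla_vg={\rm div}_v(Fg)-({\rm div}_vF)g$. For fixed $b$ we have $\Theta(f_j)-\Theta_b(f_j)\to0$, because the weak convergence of $u_j$ makes ${\cal F}f_j$ tend to $0$ locally uniformly. Let $j\to\infty$, then $b\to\infty$, then $L\to\infty$. Return to the old variables, and let $\epsilon\to0$. We obtain
$$\limsup\Theta(f_j)\le C/T .$$
The same bound holds with $\sigma_\infty$ in place of $\sigma_j$. Indeed, $\Theta(f)\le C\|f\|_*^2$ for $f$ supported in a fixed compact set, and $\|\chi_T(\sigma_j-\sigma_\infty)u_j\|_*\to0$.

\vskip 2mm
{\it Step 3.} Up to a smoothing term, $u\mapsto\Theta(\chi_T\sigma_\infty u)$ is the quadratic form of a classical pseudodifferential operator of order $-1$, with compactly supported kernel and principal symbol
$$|\xi|^{-1}\int_{\xi^\perp}\chi_T(x,v)^2\,\sigma_\infty(v)^*\sigma_\infty(v)\,dv .$$
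By \eqref{alg} and $\chi_T\ge\chi_1$, this matrix is at least $c\chi_0(x)^2|\xi|^{-1}$, with $c$ independent of $T$. The sharp G{\aa}rding inequality for systems [H, Section 18.1] says that such an operator with nonnegative principal symbol is bounded below by $-C\|u\|^2_{H^{-1}}$. Since $u_j\to0$ in $H^{-1}_{\rm loc}(\Omega)$ by Rellich's theorem, we get
$$c\limsup\|\chi_0u_j\|^2_{H^{-1/2}}\le C/T .$$
Letting $T\to\infty$ proves the lemma.\hfill$\Box$

\sub{5.4}{Proof of Lemma 2.5}

In both cases we regularize by symmetries of the model. If $u$ is continuous and $\sigma_\infty u$ is integrable along the trajectories, then its integral over almost every trajectory vanishes, because there it is the derivative of the square integrable function $g$. For the regularized functions below the integral depends continuously on the trajectory, so it always vanishes.

\vskip 2mm
{\it Case (I).} For $Q=\lambda O$, with $\lambda>0$ and $O\in SO(n)$, the equation is preserved by
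$$u\mapsto\lambda(O^{\rm T}u^1,O^{\rm T}u^2O)(Qx),\qquad g\mapsto O^{\rm T}g(Qx,Ov).$$
Average over $Q$ against a smooth density supported near the identity. This group is transitive on $\R^n\setminus\{0\}$. So we get a smooth function $u_\sharp=O(|x|^{-1-\beta})$, and $\sigma(v)u_\sharp$ has zero integral over all lines at distance greater than $1/4+\delta$ from the origin. Here $\delta\to0$ as the density concentrates. Changing $v$ into $-v$, we see that $u^1_\sharp$ and $u^2_\sharp v$ have zero integrals separately.

Let $\Pi$ be a two-dimensional plane at distance greater than $1/4+\delta$ from the origin, with orthonormal directions $w_1,w_2$. The functions $u_\sharp^1$ and $w_1\cdot u_\sharp^2w_2$ are integrable on $\Pi$, since $\beta>1$. They have zero integrals over all lines of $\Pi$, so they vanish on $\Pi$ by the Fourier slice theorem. As $n\ge3$, each point with $|x|>1/4+\delta$ lies on a nonempty open set of such planes. Hence $u_\sharp=0$ there, and in the limit $u=0$ in $\Omega$.

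\vskip 2mm
{\it Case (II).} Use the coordinates $z=(\bar x,x_n+|\bar x|^2/2)$ and $w=(\bar v,v_n+\bar x\cdot\bar v)$. The trajectories become
$$z+tw+\tfrac12\gamma t^2e_n,\qquad\gamma=c_*(\bar w)+|\bar w|^2>0,$$
so the flow commutes with translations in $z$. By hypothesis $e^{z_n}u$ is a tempered distribution in $z$. The last component of $\sigma_\infty u$ is
$$f=|\bar w|u^1_n+\sum_{i<n}u^2_{n,i}w_i .$$
Convolve $f$ and the last component of $g$ with a test function of $z$. The resulting function $f_\sharp$ is smooth, and $e^{z_n}f_\sharp$ grows at most polynomially. Taking $w_n=0$, we get
$$\int_\R(e^{z_n}f_\sharp)\big(z+tw+\tfrac12\gamma t^2e_n\big)\,e^{-\gamma t^2/2}\,dt=0\qquad\text{for all }z .$$
For fixed $\bar w$, this convolution multiplies the Fourier transform of $e^{z_n}f_\sharp$ by
$$\int_\R e^{it\bar\xi\cdot\bar w-(1-i\xi_n)\gamma t^2/2}\,dt .$$
This Gaussian integral is smooth in $\xi$ and never zero. So $f=0$ for every $\bar w\ne0$, and comparing $\bar w$ with $-\bar w$ gives $u^1_n=0$ and $u^2_{n,i}=0$.

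The remaining components of $\sigma_\infty u$ now read $|\bar w|u^1_k+\sum_{i<n}u^2_{k,i}w_i$, $k<n$. The same argument applies to them, and $u=0$.\hfill$\Box$

\end{document}
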